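# Verification and Synthesis of Round-Based Threshold Automata over Quorum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold automata model fault-tolerant distributed algorithms run by arbitrarily many processes. Verification is undecidable for algorithms that iterate rounds without bound, as consensus algorithms do. We show that it becomes decidable when thresholds are replaced by arbitrary quorum systems with prescribed intersection properties. In this semantics, parameterized safety and liveness is EXPSPACE-complete for full LTL, with no restriction on the finite control of the processes. It remains decidable with unbounded timestamps as used in Paxos, and the weakest intersection properties under which an algorithm is correct can be computed. The key is that counterexamples are described by a regular language. For numerical thresholds, we prove that majority guards alone cause undecidability. Nevertheless, for guards of the form "all but $t$ processes", tolerance of a constant fraction of faults is decidable, and the optimal fraction can be computed to any precision.

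## 1 Introduction

A fault-tolerant distributed algorithm should be correct for any number of processes, provided that not too many of them fail. The threshold automata of Konnov, Veith and Widder [20] model such algorithms by finite automata whose guards compare numbers of messages with expressions like $n-t$. Balasubramanian, Esparza and Lazić [2] studied the complexity of their verification and synthesis problems, and proved in particular that parameterized reachability is NP-complete. Their analysis uses the fact that a guard changes its truth value at most once, so it covers a bounded number of rounds.

Consensus algorithms like Paxos [21] and Tendermint [9] run for unboundedly many rounds, and carry votes, locks and timestamps from one round to the next. The extensions of threshold automata that express such iteration are undecidable [27,4,6,13]. Existing methods are therefore incomplete [27,8,4,6], need invariants from the user [7,26], or apply to particular fragments of the Heard-Of model [24,3].

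The correctness proofs of these algorithms typically use thresholds only to conclude that certain sets of processes intersect. They remain valid for every *quorum system* with the same intersection properties [21,23]. Padon *et al.* [26] and Berkovits *et al.* [5] adopt this semantics to make the checking of a given inductive invariant decidable. We show that, for round-based threshold automata, it makes the verification problem itself decidable.

In the first part of the paper we prove two lower bounds. Coverability is undecidable even if every guard asks for a strict majority, and it is EXPSPACE-hard over pairwise intersecting quorum systems.

In the second part we prove the main result: over quorum systems, counterexamples to an LTL specification are described by a regular language. It follows that parameterized safety and liveness is EXPSPACE-complete, and that it is decidable even with timestamps. We also compute the weakest sufficient intersection properties, and from them the weakest resilience condition that intersection arguments can justify. To our knowledge, these are the first decision procedures for unboundedly many processes and rounds that allow Byzantine faults and arbitrary finite local memory.

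In the last part we return to numerical thresholds. For guards of the form "all but $t$", we show that intersection arguments are complete up to a constant factor in the resilience. This lets us decide whether an algorithm tolerates a constant fraction of faults.

Some proofs are given in the Appendix.

## 2 Round-Based Threshold Automata

We use the lock-step model of Stoilkovska *et al.* [27], but keep the automaton separate from the meaning of its thresholds. Message delay and loss are expressed by nondeterminism. This is the usual way to treat communication-closed asynchronous algorithms [12].

**Automata.** An *automaton* is a tuple $A=(L,I,T,R)$. Here $L$ is a finite set of *locations*, $I\subseteq L$ is the set of *initial* locations, $T$ is a finite nonempty set of *threshold symbols*, and $R$ is a finite set of *rules* $(\ell,\ell',\varphi)$. The *guard* $\varphi$ is a positive Boolean combination of *atoms*
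$$\tau(S),\qquad S=0,\qquad S\neq 0\qquad\qquad(\tau\in T,\ S\subseteq L).$$

**Quorum systems and runs.** A *quorum system* consists of a finite nonempty set $P$ of processes and, for each $\tau\in T$, an upward-closed family $\mathcal F_\tau$ of subsets of $P$. A *configuration* is a map $\sigma\colon P\to L$. It satisfies $\tau(S)$ if $\sigma^{-1}(S)\in\mathcal F_\tau$. It satisfies $S=0$ if $\sigma^{-1}(S)$ is empty, and $S\ne0$ otherwise.

A *run* is an infinite sequence $\sigma_0\sigma_1\cdots$ of configurations with $\sigma_0(P)\subseteq I$ such that, for every round $i$ and every process $p$, there is a rule $(\sigma_i(p),\sigma_{i+1}(p),\varphi)$ with $\sigma_i\models\varphi$.

**Specifications.** Bad behaviour is described by an LTL formula $\psi$ built from atoms with $\wedge$, $\vee$, next, until and release, and hence also $\mathbf F$ and $\mathbf G$. A quorum system *admits a violation* if one of its runs satisfies $\psi$.

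**Environments.** An *environment* gives a number of processes $N(\nu)\ge1$ and thresholds $\theta_\tau(\nu)$ as linear functions of a parameter valuation $\nu$. Each valuation yields a *threshold system*, with $|P|=N(\nu)$ and $\mathcal F_\tau=\{Q: |Q|\ge\theta_\tau(\nu)\}$. An upper bound on the number of processes in $S$ is a lower bound for $L\setminus S$, so negated threshold guards can be expressed with a further symbol.

As in [2], Byzantine processes are not members of $P$. If $f$ of the $n$ processes are Byzantine, then $N=n-f$, and "received $n-t$ messages" has threshold $n-t-f$.

**Quorum conditions.** Let $\mathbb N_\omega=\mathbb N\cup\{\omega\}$. An *intersection property* is a vector $m\in\mathbb N_\omega^T$. A quorum system satisfies $m$ if every finite collection made of at most $m(\tau)$ sets from each $\mathcal F_\tau$ has a common element. We write vectors as sums. Thus $2\tau$ says that any two $\tau$-quorums share a correct process, and $\alpha+\beta$ says that every $\alpha$-quorum meets every $\beta$-quorum.

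A *quorum condition* $\mathcal C$ is a finite set of intersection properties. It is *sufficient* if no quorum system satisfying all its members admits a violation.

In a threshold system, put $d_\tau=\max(0,N-\lceil\theta_\tau\rceil)$. Sets have no common element iff their complements cover $P$. Hence the system satisfies $m$ iff
$$\sum_{\tau\in T} m(\tau)\,d_\tau<N,\qquad\text{where }\omega\cdot0=0. \tag{1}$$

**Example 1.** The following protocol is modelled on the locking mechanism of Tendermint. Each process holds a lock in $\{\bot,0,1\}$, initially $\bot$. A phase has two rounds.

- In the first round a process prevotes at most one value. If it is locked on $v$, it cannot prevote $1-v$.
- If an $\alpha$-quorum has prevoted $v$, a process may lock $v$ and precommit it in the second round, or it may just release a lock on $1-v$. It may always keep its lock and precommit nothing.
- If a $\beta$-quorum has precommitted $v$, a process may decide $v$.

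A location records the parity of the round, the lock, the current message and the decisions taken. Disagreement is $\psi=\mathbf F(\mathit{Dec}_0\ne0\wedge \mathit{Dec}_1\neq0)$.

## 3 Coverability

*Coverability* is the case $\psi=\mathbf F(\{\ell_F\}\neq0)$ for a location $\ell_F$. In this section $T=\{\tau\}$, and we write $\mathcal F$ for $\mathcal F_\tau$. Both lower bounds use the following intermediate model.

**Programs.** A *program* consists of a finite set $D$ of local states, a nonempty subset $D_0$ of initial states, and a finite automaton called the *control*. Each transition $e$ of the control carries an *instruction* $(\delta_e,S_e)$. Here $S_e\subseteq D$, and the relation $\delta_e\subseteq D\times D$ gives every state at least one successor.

An *execution* over $(P,\mathcal F)$ is an accepting path $e_1\cdots e_h$ of the control, with $h\geq1$, together with a sequence $d_0(p),\dots,d_h(p)$ for each $p\in P$. We require $d_0(p)\in D_0$ and, for $1\le i\le h$,
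$$(d_{i-1}(p),d_i(p))\in\delta_{e_i}\qquad\text{and}\qquad\{p: d_i(p)\in S_{e_i}\}\in\mathcal F .$$

**Lemma 1.** *From a program one can construct in polynomial time an automaton, whose guards are all of the form true or $\tau(S)$, with the following property. Over every quorum system satisfying $2\tau$, some run covers $\ell_F$ iff the program has an execution.*

The proof is in Appendix A.

**Theorem 1.** *Coverability is undecidable for threshold systems with a single parameter $n=N$, even if every nontrivial guard has the form "more than $n/2$ processes are in $S$".*

*Proof.* By Lemma 1 it suffices to simulate a two-counter machine [25] by a program over majorities. A local state consists of one bit and one of the *buckets* $O,U,C_1,C_2,W,Z,E$. All processes start in $O$. The name of a bucket also denotes the number of processes in it.

The instruction $\mathsf{move}(X,Y)$ lets any processes of $X$ go to $Y$. The instruction $\mathsf{flush}(X,Y)$ sends all of them to $Y$. Both have $S_e=D$.

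Let $\mathcal U,\mathcal V$ be disjoint sets of buckets, holding $u$ and $v$ processes. The macro $\mathsf{assert}(\mathcal U>\mathcal V)$ consists of two instructions. The first lets every process choose its bit, and the second changes nothing. Let $h_b$ be the number of processes outside $\mathcal U\cup\mathcal V$ with bit $b$. The first instruction requires that $\mathcal U$ together with the $h_0$ processes form a majority. The second requires the same with the $h_1$ processes. Together they say
$$|h_0-h_1|<u-v.$$
So the macro implies $u>v$, and it can be executed whenever $u\ge v+2$.

The macro $\mathsf{transfer}(X,Y)$ is
$$\begin{gathered}\mathsf{move}(X,W);\quad \mathsf{move}(O,Z);\quad \mathsf{assert}(W+Z>U);\quad \mathsf{assert}(U+Z>W);\\ \mathsf{flush}(W,Y);\quad \mathsf{flush}(Z,E).\end{gathered}$$
It moves a number of processes that differs from $U$ by less than the amount added to $E$.

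The program starts with $\mathsf{move}(O,U)$ and then follows the machine, accepting when it halts.

- An increment of counter $c_i$ becomes $\mathsf{transfer}(O,C_i)$.
- The branch "$c_i=0$" becomes $\mathsf{assert}(U>C_i+E)$.
- The branch "$c_i>0$, decrement" becomes $\mathsf{assert}(C_i>E);\ \mathsf{transfer}(C_i,O)$.

Between simulated steps, every execution satisfies $W=Z=0$ and $|C_i-c_iU|\le E$ for $i=1,2$. If $c_i\ge1$, then $C_i+E\ge U$, so the zero branch is blocked. If $c_i=0$, then $C_i\le E$, so the other branch is blocked. Hence an execution yields a halting computation.

Conversely, suppose that the machine halts in $h$ steps. Take $n$ large and $U=2h+2$, and choose $W=U$ and $Z=2$ in every transfer. Then $C_i=c_iU$ and $E\le2h$ between steps, so every assertion holds with margin at least $2$. ∎

**Theorem 2.** *Deciding whether $\{2\tau\}$ is sufficient is EXPSPACE-hard, even for coverability and for guards of the form true or $\tau(S)$.*

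The proof, in Appendix A, uses the intersection of two quorums from different rounds to compare distant cells of an exponentially wide tiling.

*Remark 1.* Undecidability for general threshold guards is due to [27]. Theorem 1 shows that it needs neither constant thresholds, nor upper bounds, nor faults.

## 4 Safety and Liveness

**Definition 1 (Parameterized safety and liveness).** Given $A$, $\psi$ and a quorum condition $\mathcal C$ with numbers in binary, decide whether $\mathcal C$ is sufficient.

Our approach is to guess which atoms hold in each round. Once this is fixed, the processes move independently. Quorum intersection then only asks for the existence of certain behaviours of a single process.

**Scenarios.** A *context* is a pair $c=(X,\Gamma)$, where $X\subseteq L$ is nonempty and $\Gamma$ is a set of atoms $\tau(S)$ occurring in $A$ or $\psi$. It satisfies the atoms in $\Gamma$, the atoms $S=0$ with $S\cap X=\emptyset$, and the atoms $S\ne0$ with $S\cap X\neq\emptyset$.

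A *scenario* $s$ is a word $c_0\cdots c_{h-1}$ of contexts $c_i=(X_i,\Gamma_i)$ with one marked position $j$. We use the following terms.

- A *trajectory* of $s$ is a sequence of locations $\ell_0\cdots\ell_h$ with $\ell_0\in I$ and $\ell_h=\ell_j$. For every $i<h$ we require $\ell_i\in X_i$ and a rule $(\ell_i,\ell_{i+1},\varphi)$ with $c_i\models\varphi$.
- The scenario is *full* if for every $i<h$ and $\ell\in X_i$ some trajectory has $\ell_i=\ell$.
- It is a *candidate* if it is full and $c_0\cdots c_{j-1}(c_j\cdots c_{h-1})^\omega$ satisfies $\psi$.
- A *test of type $\tau$* is a pair $(i,\tau(S))$ with $\tau(S)\in\Gamma_i$. A trajectory *passes* it if $\ell_i\in S$, and *fails* it otherwise.
- A *conflict* is a set $K$ of tests such that no trajectory passes all of them. The vector $\mathrm{type}(K)\in\mathbb N^T$ counts the tests of each type in $K$.

**Lemma 2.** *A quorum system admits a violation iff there is a candidate and an assignment of one of its trajectories to each process such that:*

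*(a) for every $i$ and $\ell\in X_i$, some process is at $\ell$ in round $i$;*

*(b) for every test of type $\tau$, the set of processes passing it belongs to $\mathcal F_\tau$.*

*Proof.* There are finitely many configurations. So if some run satisfies $\psi$, then so does a run of the form $\sigma_0\cdots\sigma_{j-1}(\sigma_j\cdots\sigma_{h-1})^\omega$ [29]. Let $X_i=\sigma_i(P)$, and let $\Gamma_i$ consist of the threshold atoms of $A$ and $\psi$ that hold in $\sigma_i$. Every process follows a trajectory of this scenario, and (a) and (b) hold. By (a) the scenario is full, so it is a candidate.

Conversely, let $\sigma_i$ place each process at position $i$ of its trajectory. By (a), $\sigma_i(P)=X_i$. Together with (b), this shows that every atom true in $c_i$ is true in $\sigma_i$. Guards and $\psi$ are positive in the atoms, so $\sigma_0\cdots\sigma_{j-1}(\sigma_j\cdots\sigma_{h-1})^\omega$ is a run satisfying $\psi$. ∎

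**Theorem 3.** *A condition $\mathcal C$ is sufficient iff every candidate has a conflict $K$ with $\mathrm{type}(K)\le m$ for some $m\in\mathcal C$.*

*Proof.* Suppose that a system satisfying $\mathcal C$ admits a violation, and take the candidate and assignment from Lemma 2. Let $K$ be a set of tests with $\mathrm{type}(K)\le m\in\mathcal C$. By (b) and the property $m$, some process passes all tests of $K$. So $K$ is not a conflict.

Conversely, suppose that a candidate has no such conflict. Let $P$ be the set of *all* its trajectories. This set is finite, and it is nonempty by fullness. Let $\mathcal F_\tau$ consist of those subsets of $P$ that, for some test of type $\tau$, contain every trajectory passing it. Then (a) holds by fullness and (b) by construction, so the system admits a violation.

To see that the system satisfies $m\in\mathcal C$, take a collection with at most $m(\tau)$ sets from each $\mathcal F_\tau$. For each set choose a test that witnesses its membership. These tests form a set $K$ with $\mathrm{type}(K)\le m$. Since $K$ is not a conflict, some trajectory passes all of them, and it lies in every set of the collection. ∎

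**Regularity.** We regard a scenario as a word over contexts, each carrying a bit for the mark. This is the encoding of ultimately periodic words from [10].

**Lemma 3.** *One can construct nondeterministic automata of exponential size for:*

*(i) the scenarios whose infinite word satisfies $\psi$;*

*(ii) the scenarios that are not full.*

*One can also construct an automaton $\mathcal N$ of exponential size, with transition weights in $\mathbb N^T$, whose accepting runs on a scenario have as total weights exactly the types of its conflicts.*

*Proof.* For (i) use the tableau for LTL [29]. The automaton guesses the subformulas true at each position and checks local consistency, also from position $h-1$ to position $j$. It also checks that every until-formula claimed at a position $\geq j$ has its right argument claimed at some position $\geq j$.

A state of $\mathcal N$ is a set $Z\subseteq L\times(L\cup\{\bot\})$, initially $I\times\{\bot\}$. On reading $(X,\Gamma)$, the automaton selects a subset $\Gamma'\subseteq\Gamma$. The weight of the transition counts the atoms of each type in $\Gamma'$. The state is updated as follows.

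1. If the letter is marked, each pair $(\ell,\bot)$ is replaced by $(\ell,\ell)$.
2. A pair $(\ell,z)$ is deleted if $\ell\notin X$, or if $\ell\notin S$ for some $\tau(S)\in\Gamma'$.
3. The new state consists of all $(\ell',z)$ such that some $(\ell,z)$ remains and there is a rule $(\ell,\ell',\varphi)$ with $(X,\Gamma)\models\varphi$.

By induction, $Z$ describes the partial trajectories that pass all tests selected so far. It records their current location and their location at the mark. A state is accepting if it contains no pair $(\ell,\ell)$. So a run is accepting iff the tests it selects form a conflict.

For (ii) use the same construction without selecting tests. Instead, guess one position $i$ and one $\ell\in X_i$, and at that position keep only the pairs with first component $\ell$. ∎

In particular, the candidates form an effectively regular language.

**Theorem 4.** *Parameterized safety and liveness is EXPSPACE-complete.*

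*Proof.* Extend $\mathcal N$ so that it guesses $m\in\mathcal C$ and adds up its weights in the coordinates where $m$ is finite, blocking if $m$ is exceeded. The resulting automaton $\mathcal N_{\mathcal C}$ still has exponential size.

By Theorem 3, $\mathcal C$ is insufficient iff some scenario is accepted by automaton (i) and rejected by both automaton (ii) and $\mathcal N_{\mathcal C}$. We guess this scenario letter by letter, following one run of (i) and the subset constructions of the other two automata. This takes nondeterministic exponential space, and Savitch's theorem gives the upper bound. The lower bound is Theorem 2. ∎

**Timestamps.** In Paxos, a process remembers the last round in which it voted, and the leader adopts the most recent vote reported by a quorum. To express this, we distinguish a set $L_s\subseteq L$ of *stamping* locations. The *timestamp* of a process in round $i$ is the last round $i'\le i$ in which it was in $L_s$, or $-1$ if there is none.

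Guards and $\psi$ may now also contain atoms $\max_\tau(S,S')$. Such an atom holds if there is a process $p$ in $S'$ such that the processes in $S$ with timestamp at most that of $p$ form a set in $\mathcal F_\tau$. For $S'\subseteq S$ this says that some quorum within $S$ has a most recent member in $S'$. A leader can be modelled by letting all processes guess its message, and using emptiness guards to block the runs in which they disagree.

**Theorem 5.** *From $A$ and $\psi$ with timestamps one can construct $A'$ and $\psi'$ without timestamps that have the same sufficient quorum conditions. In particular, parameterized safety and liveness is decidable with timestamps.*

The proof is in Appendix B. Each process records which locations hold a timestamp at least as large as its own. We show that finitely many additional processes make all these records true, even along an infinite run.

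*Remark 2.* Adding processes that follow behaviours already known to be possible is a classical device [16]. It fails for numerical thresholds, because new processes dilute the quorums. Sequences of guard valuations also underlie the incomplete abstraction of [8]. The exact criterion of Theorem 3 comes from following single processes across the whole sequence.

## 5 Synthesis of Quorum Conditions

Write $\mathcal C\sqsubseteq\mathcal C'$ if every member of $\mathcal C$ is at most some member of $\mathcal C'$. Then every system satisfying $\mathcal C'$ satisfies $\mathcal C$. So the sufficient conditions are upward closed for $\sqsubseteq$.

**Theorem 6.** *Given $A$ and $\psi$, with or without timestamps, one can compute conditions $\mathcal C_1,\dots,\mathcal C_r$ such that a condition $\mathcal C$ is sufficient iff $\mathcal C_i\sqsubseteq\mathcal C$ for some $i$.*

By Theorem 5 we can assume that there are no timestamps. We use two known results.

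- The finite subsets of a well-quasi-order are well-quasi-ordered by $\sqsubseteq$ [18]. This applies to $\mathbb N_\omega^T$.
- Given a finite automaton with transition costs in $\mathbb N$, it is decidable whether it is *limited*, that is, whether there is a $k$ such that every accepted word has an accepting run of cost at most $k$ [17].

**Lemma 4.** *Given a finite set $V\subseteq\mathbb N_\omega^T$, one can decide whether some sufficient condition is contained in*
$$U_V=\{m\in\mathbb N_\omega^T : m\not\ge v\text{ for all }v\in V\},$$
*and compute one if so.*

*Proof.* We have $m\not\geq v$ iff $m(\tau)<v(\tau)$ for some $\tau$. So $U_V$ is effectively a finite union of *boxes*, meaning products in which each factor is $\{0,\dots,c\}$, $\mathbb N$ or $\mathbb N_\omega$.

For a box $B$ and $k\in\mathbb N$, let $m_{B,k}\in B$ have the entries $c$, $k$ and $\omega$ on these three kinds of factors. Let $\mathcal D_k$ consist of the vectors $m_{B,k}$, one for each box. Every finite $\mathcal C\subseteq U_V$ satisfies $\mathcal C\sqsubseteq\mathcal D_k$ for large $k$. So we must decide whether some $\mathcal D_k$ is sufficient.

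Consider the automaton that guesses a box $B$ and runs $\mathcal N$. It adds up in its state the weights for the factors $\{0,\dots,c\}$, blocking above $c$. The cost of a transition is the sum of its weights for the factors $\mathbb N$. By Theorem 3, some $\mathcal D_k$ is sufficient iff this automaton accepts all candidates at bounded cost.

Take its union with an automaton of cost $0$ for the words that are not candidates. The question is now whether the union is universal and limited, which is decidable. If it is, we find $k$ by trying $k=0,1,\dots$ with Theorem 4. ∎

*Proof of Theorem 6.* We maintain a list $\mathcal C_1,\dots,\mathcal C_r$ of sufficient conditions, initially empty. A condition $\mathcal C$ lies above none of them iff there are $v_1\in\mathcal C_1,\dots,v_r\in\mathcal C_r$ with $\mathcal C\subseteq U_{\{v_1,\dots,v_r\}}$.

We apply Lemma 4 to each of the finitely many choices of $v_1,\dots,v_r$. If some choice yields a sufficient condition, we append it and repeat. Otherwise the list has the required property. No entry lies above an earlier one, so the procedure terminates because $\sqsubseteq$ is a well-quasi-order. ∎

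**Corollary 1.** *Given also an environment, one can compute a Presburger formula defining the parameter valuations whose threshold system satisfies some sufficient quorum condition.*

*Proof.* A system satisfies some sufficient condition iff it satisfies some $\mathcal C_i$. By (1), the formula is
$$\bigvee_{i\le r}\ \bigwedge_{m\in\mathcal C_i}\ \sum_\tau m(\tau)\,d_\tau(\nu)<N(\nu).\qquad∎$$

This formula is the weakest resilience condition that intersection properties can justify, however many quorums they involve.

**Example 2.** The protocol of Example 1 has exactly two weakest sufficient conditions, $\{\alpha+\beta,\,2\alpha\}$ and $\{\alpha+\beta,\,2\beta\}$. Appendix C derives them by hand. If $N=n-f$ and both thresholds are $n-t-f$, Corollary 1 gives $2t<n-f$. This holds for all $f\le t$ iff $n>3t$.

*Remark 3.* The loop above follows the scheme of Valk and Jantzen [28]. Weakest intersection requirements have been studied by hand for individual algorithms, notably in Flexible Paxos [19]. The procedure of [5] finds intersection properties that support a given invariant. The synthesis of numerical coefficients is decidable for restricted search spaces [22,2], but undecidable in general, even for acyclic automata [1].

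## 6 Resilience of Numerical Thresholds

By (1), a sufficient quorum condition proves correctness for numerical thresholds. The converse fails in general, by Theorems 1 and 4. We now bound the loss for an important class of environments.

In this section there are no timestamps. The parameters are $N\ge1$ and $t\ge0$, and each symbol $\tau$ has threshold $N-a_\tau t$ for a positive integer $a_\tau$. The atoms $S=0$ and $S\neq0$ remain available.

This covers the Byzantine guards "received $n-at$ messages" and "received $t+1$ messages". With $N=n-f$, the first has threshold $N-at$. The second implies $S\ne0$, and is equivalent to it when $f=t$. So an algorithm with these guards is correct for all $n>ct$ and $f\le t$ iff its automaton is correct for all $N>(c-1)t$.

The *optimal fault ratio* is
$$\rho^*=\inf\{\,t/N:\text{ the threshold system for }(N,t)\text{ admits a violation}\,\}.$$
Let $\mathcal W_k=\{m\in\mathbb N^T:\sum_\tau a_\tau m(\tau)\le k\}$. For a single symbol with $a_\tau=1$, this says that any $k$ quorums intersect. Let $k^*\in\mathbb N\cup\{\infty\}$ be the least $k$ such that $\mathcal W_k$ is sufficient. We use the conventions $\inf\emptyset=1/0=\infty$ and $1/\infty=0$.

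**Theorem 7.**

1. *$1/k^*\le\rho^*\le|L|^2/k^*$.*
2. *It is decidable whether $\rho^*>0$, that is, whether there is a $c$ such that no violation occurs for $N>ct$.*
3. *$\rho^*$ can be computed to any given precision.*
4. *It is undecidable whether $\rho^*\ge1/2$.*

Thus every such automaton that tolerates a constant fraction of faults is correct under a quorum condition involving boundedly many quorums.

For the proof, consider a multiset of $M\ge1$ trajectories of a candidate. Its *load* is the least $x\ge0$ such that each test of type $\tau$ is failed by at most $a_\tau xM$ of its members.

**Lemma 5.** *$\rho^*$ is the infimum of all loads.*

*Proof.* By Lemma 2, a violation for $(N,t)$ gives a multiset of load at most $t/N$.

Conversely, take a multiset of size $M$ and load $x$, and let $e$ be the number of trajectories of its candidate. Take $\lambda$ copies of the multiset and add one copy of every trajectory. Put $N=\lambda M+e$ and $t=\lceil\lambda xM\rceil+e$. Condition (a) of Lemma 2 holds by fullness. Condition (b) holds because a test of type $\tau$ is failed by at most $a_\tau t$ processes. So there is a violation for $(N,t)$, and $t/N\to x$ as $\lambda\to\infty$. ∎

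**The network of a candidate.** For a trajectory $\ell_0\cdots\ell_h$ and $i<h$, form the node $(i,\ell_i,z)$, where $z=\bot$ if $i<j$ and $z=\ell_j$ otherwise. Join consecutive nodes of each trajectory by edges. Add a source before layer $0$ and a sink after layer $h-1$.

The paths from source to sink correspond exactly to the trajectories, since the component $z$ enforces $\ell_h=\ell_j$. Each layer has at most $|L|^2$ nodes. Whether a trajectory fails a test of round $i$ depends only on its node in layer $i$.

We use the max-flow min-cut theorem and the integrality theorem for networks with node capacities [15].

*Proof of Theorem 7.* If there is no candidate, then $\rho^*=\infty$ and $k^*=0$. This can be detected by Lemma 3, so in parts 1–3 we assume that candidates exist.

**1.** If $t/N<1/k$, then the threshold system satisfies $\mathcal W_k$ by (1). This gives $\rho^*\ge1/k^*$.

For the other bound, let $1\le k\le k^*$ be finite. Give a test of type $\tau$ the *price* $a_\tau$. Since $\mathcal W_{k-1}$ is insufficient, Theorem 3 yields a candidate all of whose conflicts have total price at least $k$.

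In its network, let the capacity of a node be the least price of a test failed at that node, or $\infty$ if there is none. Consider a set of nodes of finite total capacity that separates the source from the sink. Choose a cheapest failed test at each of these nodes. A trajectory passing all chosen tests would avoid the separating set, so they form a conflict. Hence every cut has capacity at least $k$.

There are therefore $k$ trajectories, not necessarily distinct, that use each node at most as often as its capacity allows. A test of type $\tau$ is failed at no more than $|L|^2$ nodes, each of capacity at most $a_\tau$. So the load is at most $|L|^2/k$, and Lemma 5 gives $\rho^*\le|L|^2/k$.

**2.** By part 1, $\rho^*>0$ iff some $\mathcal W_k$ is sufficient. This holds iff one of the conditions $\mathcal C_i$ of Theorem 6 has no entry $\omega$.

**3.** Let $\rho_M$ be the least load of a multiset of exactly $M$ trajectories, over all candidates. It is one of the finitely many numbers $b/(a_\tau M)$ with $0\le b\le M$. For each such number $x$, a finite automaton can read a candidate, guess $M$ trajectories, and check that their load is at most $x$. So $\rho_M$ is computable.

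Now take any multiset of load $x$, and scale it to a fractional flow of value $M$. Use as the capacity of each node the flow through it, rounded up. The integrality theorem gives $M$ trajectories within these capacities. At most $a_\tau xM+|L|^2$ of them fail any given test of type $\tau$. By Lemma 5,
$$\rho^*\le\rho_M\le\rho^*+|L|^2/M .$$

**4.** Take the automaton of Theorem 1, with $a_\tau=1$. If $2t<N$, every set of $N-t$ processes is a majority. For $t=\lceil N/2\rceil-1$, the quorums are exactly the majorities. So $\rho^*<1/2$ iff the counter machine halts. ∎

*Remark 4.* Colcombet, Fijalkow and Ohlmann [11] combine minimum cuts with the limitedness theorem to solve a control problem for populations. Parts 1 and 2 use the same pair of tools.

## 7 Conclusions

We have shown that round-based threshold automata over quorum systems have decidable safety and liveness problems, even with unbounded timestamps, and that their weakest quorum conditions are computable. Exact counting is undecidable already for majorities. For guards of the form "all but $t$", quorum intersection captures numerical resilience up to a factor $|L|^2$.

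The model assumes communication-closed rounds and a finite set of proposal values, and it has no randomization. We have not implemented the procedures, and we give no complexity bound for synthesis.

# APPENDIX

## A Detailed proofs from Section 3

### A.1 Proof of Lemma 1

The locations are $\ell_F$, $\ell_\bot$, and the pairs $(e,d)$ of a control transition and a local state. A pair $(e,d)$ is initial if $e$ leaves an initial control state and $d\in\delta_e(D_0)$. Put $\varphi_e=\tau(\{e\}\times S_e)$. The rules are the following.

- From $(e,d)$ to $(e',d')$ with guard $\varphi_e$, whenever $e'$ starts where $e$ ends and $(d,d')\in\delta_{e'}$.
- From $(e,d)$ to $\ell_F$ with guard $\varphi_e$, whenever $e$ ends in an accepting state.
- From every location to $\ell_\bot$ with guard *true*.

An execution gives a run covering $\ell_F$, in which process $p$ is at $(e_i,d_i(p))$ in round $i-1$.

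Conversely, suppose that some process reaches $\ell_F$ through the transitions $e_1,\dots,e_h$. These form an accepting path. In round $i-1$ the guard $\varphi_{e_i}$ holds. No other guard $\varphi_e$ holds in that round, since two quorums cannot be disjoint. So every process that is in $\{e_i\}\times D$ in round $i-1$ has followed $e_1,\dots,e_i$.

For each process, take its local states along the longest prefix of $e_1\cdots e_h$ that it follows. Extend this sequence arbitrarily to length $h$, which is possible because every state has a successor. The set $\{p:d_i(p)\in S_{e_i}\}$ contains the quorum witnessing $\varphi_{e_i}$, so it belongs to $\mathcal F$. This is an execution. ∎

### A.2 Proof of Theorem 2

We reduce from the following EXPSPACE-complete problem [14]. We are given a set of tiles, horizontal and vertical compatibility relations, a first tile, a last tile, and $k\geq1$ in unary. The question is whether there is a compatible tiling with $2^k$ columns, any number of rows, and the given first and last tiles.

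**Encoding.** We list the cells row by row. A cell is written $\mathsf a\,x\,g\,\mathsf b^k$, where $x\in\{0,1\}^k$ is its column number, $g$ is its tile, and $\mathsf a,\mathsf b$ are markers.

An automaton $\mathcal K$ of polynomial size checks this format. It also checks that the first cell has number $0^k$ and the last has number $1^k$, and that they carry the given tiles. Finally, it checks that consecutive tiles are horizontally compatible unless the earlier one has number $1^k$.

Call a factor *delimited* if it starts just after an $\mathsf a$ and ends with a $\mathsf b$. It consists of cells, the last of which ends in $\mathsf b^i$ for some $1\le i\le k$. Let $\mathcal M$ accept such a factor iff both of the following hold.

1. If it has exactly two cells, with numbers $x$ and $x'$, then bit $i$ of $x'$ equals bit $i$ of $x+1 \bmod 2^k$.
2. If its first and last cells have the same number, and exactly one cell other than the first has number $0^k$, then the first and last tiles are vertically compatible.

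For condition 1, an automaton guesses $i$. For condition 2, it guesses a bit in which the two numbers differ, or counts the cells numbered $0^k$ up to two, or remembers the first tile. So the product $\mathcal M$ has polynomial size. We may assume that it is complete and has a single initial state $q_0$, with no incoming transitions.

If all delimited factors satisfy condition 1, the numbers count cyclically. Condition 2 then applies exactly to vertically adjacent cells. So a tiling exists iff $\mathcal K$ accepts a word all of whose delimited factors are accepted by $\mathcal M$.

**The program.** The control is $\mathcal K$. The local states are those of $\mathcal M$ and two new states $w,z$, with $D_0=\{w\}$.

The instruction for a letter $y$ allows $w\to w$, $w\to z$, $z\to z$ and the $y$-transitions of $\mathcal M$. For $y=\mathsf a$ it also allows $w\to q_0$. The set $S_{\mathsf a}$ is $\{z,q_0\}$. The set $S_{\mathsf b}$ consists of $w$ and the accepting states of $\mathcal M$. For all other letters, $S_y=D$.

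Fix a word accepted by $\mathcal K$, and consider all sequences $d_0\cdots d_h$ allowed by its instructions. Say that a sequence *passes* position $i$, carrying the letter $y$, if $d_i\in S_y$.

A sequence passing an $\mathsf a$ and a later $\mathsf b$ must be in $q_0$ at the $\mathsf a$. So such a sequence exists iff $\mathcal M$ accepts the delimited factor between them. Any other two positions, equal or not, are both passed by a sequence that stays in $w$ for some time and afterwards in $z$.

In an execution over a system satisfying $2\tau$, any two positions are passed by a common process. So a tiling exists. Conversely, given the word of a tiling, let $P$ be the set of all sequences. Let $\mathcal F$ be the upward closure of the sets of sequences passing a given position. This system satisfies $2\tau$ and has an execution.

By Lemma 1, a tiling exists iff $\{2\tau\}$ is insufficient. Since EXPSPACE is closed under complement, the theorem follows. ∎

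## B Detailed proofs from Section 4

### B.1 Finitely many witnesses for timestamps

Consider finitely many infinite sequences of locations, each periodic with period $\lambda$ from round $j$ on. Let $G$ be the graph whose nodes $(i,\ell)$ and edges $(i,\ell)\to(i+1,\ell')$ are those used by these sequences. All *paths* start in round $0$. Timestamps of paths are defined as for processes. For a node $v$, let $\mu(v)$ be the greatest timestamp with which a path reaches $v$. A path *serves* $v$ if it visits $v$ with timestamp $\mu(v)$.

**Lemma 6.** *There are finitely many infinite paths of $G$ that together serve all nodes.*

*Proof.* Every finite path extends to an infinite one, so any single node can be served. It therefore suffices to serve all but finitely many nodes.

Fold the rounds $i\ge j$ modulo $\lambda$ to obtain a finite graph $\bar G$. A walk in $\bar G$ lifts to $G$ from every lift of its first node. Every edge of $\bar G$ lies on a closed walk, traced by one of the given sequences. So $\bar G$ is a disjoint union of strongly connected components. We fix a node $\bar v$ of $\bar G$ and serve almost all its lifts.

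*Case 1: the component of $\bar v$ contains a stamping location.* Let $W$ be a shortest walk from such a node to $\bar v$, and let $e$ be its length. A lift $v$ in round $i\ge j+e$ has $\mu(v)=i-e$, and this value is attained along the lift of $W$ ending in $v$.

Extend $W$ to a closed walk $C$ of positive length. This length is $c\lambda$ for some $c$. Take $c$ paths that reach the first $c$ lifts of the start of $W$ and then repeat $C$ forever. Together they traverse every lift of $W$.

*Case 2: the component contains no stamping location.* Timestamps then do not change after round $j$. So a lift $v$ in round $j+n$ has $\mu(v)=\mu(u)$ for some node $u$ in round $j$ with a walk of length $n$ from $\bar u$ to $\bar v$. There are finitely many such $u$. Fix one, together with a closed walk $C=C_1C_2$ at $\bar u$ of length $c>0$ such that $C_1$ ends in $\bar v$.

For each residue modulo $c$ that occurs as the length of a closed walk at $\bar u$, fix such a walk. Take the path that reaches $u$ with timestamp $\mu(u)$, follows this walk, and then repeats $C$ forever.

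A walk of length $n$ from $\bar u$ to $\bar v$, followed by $C_2$, is closed and has length congruent to $n-|C_1|$. If $n$ is large enough, the path chosen for this residue is at $v$ in round $j+n$, with timestamp $\mu(u)$. ∎

### B.2 Proof of Theorem 5

**The construction.** The locations of $A'$ are the triples $(\ell,\ell^+,Y)$ with $\ell,\ell^+\in L$ and $Y\subseteq L$, such that $Y\subseteq L_s$ whenever $\ell\in L_s$. A triple is initial if $\ell\in I$. Intuitively, $\ell^+$ is the next location of the process, and each location in $Y$ holds a timestamp at least as large as its own.

For $S\subseteq L$, let $\hat S$ be the set of triples with first component in $S$. Let $\mathit{used}(y,y')$ be the atom saying that some triple of the form $(y,y',\cdot)$ is occupied.

We translate a guard or formula $\varphi$ into $\varphi'$ as follows. In ordinary atoms, $S$ is replaced by $\hat S$. The atom $\max_\tau(S,S')$ is replaced by
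$$\hat{S'}\ne0\ \wedge\ \tau\big(\{(\ell,\ell^+,Y):\ \ell\in S,\ Y\cap S'\ne\emptyset\}\big).$$

For every rule $(\ell,\ell^+,\varphi)$ of $A$ and all triples $(\ell,\ell^+,Y)$ and $(\ell^+,\ell^{++},Y')$, the automaton $A'$ has a rule between these triples with guard
$$\varphi'\ \wedge\ \bigwedge_{y\in Y}\widehat{\{y\}}\ne0\ \wedge\bigwedge_{y'\in Y'\setminus L_s}\ \bigvee_{y\in Y}\mathit{used}(y,y'). \tag{2}$$

**From $A$ to $A'$.** Take a run of $A$ satisfying $\psi$. In every round, annotate each process $p$ with its next location and with the set $Y$ of locations of the processes whose timestamp is at least that of $p$. If $p$ is in $L_s$, then $Y\subseteq L_s$, so this gives a location of $A'$.

Every true atom has a true translation. Indeed, if $p$ witnesses $\max_\tau(S,S')$, then the location of $p$ belongs to the annotation of every process whose timestamp is at most that of $p$.

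The second conjunct of (2) holds by definition. For the third, let $y'\in Y'\setminus L_s$ be witnessed by a process $p'$ in round $i+1$. The timestamp of $p'$ did not change in this step, and that of $p$ did not decrease. So the location $y$ of $p'$ in round $i$ belongs to $Y$, and $\mathit{used}(y,y')$ holds.

We thus obtain a run of $A'$ satisfying $\psi'$, over the same quorum system.

**From $A'$ to $A$.** Suppose that a system with process set $P$ has a run of $A'$ satisfying $\psi'$. We may choose the run ultimately periodic. Let $G$ and $\mu$ be defined as in B.1 from the first components of the locations of the processes. Timestamps of processes also refer to these first components. The edges of $G$ leaving round $i$ are exactly the pairs $(y,y')$ for which $\mathit{used}(y,y')$ holds in round $i$.

*Claim.* If $p$ has annotation $Y$ in round $i$ and $y\in Y$, then $(i,y)$ is a node of $G$, and $\mu(i,y)$ is at least the timestamp of $p$.

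The second conjunct of (2) shows that $(i,y)$ is a node. We prove the inequality by induction on $i$. If $y\in L_s$, then $\mu(i,y)=i$ and we are done. Otherwise $p$ is not in $L_s$, by the restriction on triples. For $i=0$ its timestamp is then $-1$. For $i>0$ its timestamp is the same as in round $i-1$. The third conjunct of (2) gives an edge $(i-1,y_0)\to(i,y)$ with $y_0$ in the previous annotation of $p$. Since $\mu(i,y)\ge\mu(i-1,y_0)$, the claim follows.

Now add one new process for each of the finitely many paths of Lemma 6. On the enlarged set of processes, define
$$\mathcal F^+_\tau=\{Q: Q\cap P\in\mathcal F_\tau\}.$$
The new system satisfies every intersection property of the old one. Let the old processes follow their first components, and let the new ones follow their paths. The set of occupied locations of $A$ in each round is unchanged.

We show that an atom holds whenever its translation held. This is immediate for ordinary atoms. For $\max_\tau(S,S')$ in round $i$, the set $S'$ is occupied. Let $p^*$ be a process in $S'$ with the greatest timestamp. The translation gives a set in $\mathcal F_\tau$ of old processes $p$ in $S$, each with some $y\in S'$ in its annotation. By the claim, the timestamp of $p$ is at most $\mu(i,y)$. Some new process is at $y$ with timestamp $\mu(i,y)$, so this is at most the timestamp of $p^*$. Hence the atom holds.

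Each edge of $G$ is taken by an old process, using a rule whose translated guard holds. So the original guard holds too, and all processes move legally. By positivity, the resulting run of $A$ satisfies $\psi$.

The two directions show that $(A,\psi)$ and $(A',\psi')$ have the same sufficient conditions. ∎

## C Detailed proofs from Section 5

### C.1 Proof of the claim in Example 2

**Both conditions are sufficient.** Each contains $\alpha+\beta$, so all quorums are nonempty. A decision for a value therefore requires an $\alpha$-quorum of prevotes for it in the same phase.

Decisions for both values in one phase would give two disjoint $\alpha$-quorums and two disjoint $\beta$-quorums. Each of $2\alpha$ and $2\beta$ excludes this.

Suppose instead that $v$ is decided in phase $i$ and $1-v$ in a later phase. Let $i'>i$ be the first later phase with an $\alpha$-quorum of prevotes for $1-v$. The members of the $\beta$-quorum that precommitted $v$ in phase $i$ are still locked on $v$ when they prevote in phase $i'$. So these two quorums are disjoint, contradicting $\alpha+\beta$.

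**They are the only weakest ones.** A condition $\mathcal C$ above neither of them satisfies $\mathcal C\sqsubseteq\{\omega\alpha,\omega\beta\}$ or $\mathcal C\sqsubseteq\{\alpha+\beta\}$. We show that these two conditions are insufficient.

For the first, take two processes $p$ and $q$. Let the $\alpha$-quorums be the sets containing $p$, and the $\beta$-quorums the sets containing $q$. Process $p$ never locks. It prevotes $0$ in the first phase and $1$ in the second, and $q$ precommits these values in turn. Both values are decided.

For the second, arrange four processes in a $2\times2$ grid. Let the $\alpha$-quorums be the sets containing a row, and the $\beta$-quorums the sets containing a column. In the first phase, row $v$ prevotes $v$ and column $v$ precommits $v$, for $v=0,1$. Again both values are decided. ∎
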